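\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[3]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title[The moduli space of the LYZ equation]
{A Torelli theorem and Murphy's law for the moduli space of the LYZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the moduli space of solutions of the LYZ equation for a given K\"ahler metric. We first show that the solutions of a fixed supercritical phase form an open subset of the projectivized balanced cone. We then determine the threefolds for which they always fill it. These include all Fano threefolds and all Calabi-Yau threefolds without small contractions, whose supercritical moduli spaces are therefore open cells. In general there is no such restriction on the topology. In every dimension $n\geq 3$, every finite simplicial complex is homotopy equivalent to a union of connected components of the moduli space on some rational projective manifold. The same is true at each fixed supercritical phase, and at each fixed phase if $n\geq 5$.
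\end{abstract}
\maketitle

\section{Introduction}
Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension $n$. For a real $(1,1)$ form $\chi$ with eigenvalues $\lambda_1,\dots,\lambda_n$ relative to $\omega$, put
\[
\theta_\omega(\chi)=\sum_{i=1}^n\arccot\lambda_i\in(0,n\pi).
\]
A smooth closed $\chi$ solves the LYZ equation, also known as the deformed Hermitian-Yang-Mills equation, if
\begin{equation}\label{LYZ}
\theta_\omega(\chi)=\theta
\end{equation}
for a constant $\theta$, called its phase. The equation was obtained by Leung-Yau-Zaslow \cite{LYZ} as the mirror of the special Lagrangian equation, and its analytic study began with Jacob-Yau \cite{JY}. The phase is supercritical if $\theta\in(0,\pi)$.

We denote by $\cM=\cM(M,\omega)$ the set of all solutions, in all classes and of all phases, with the $C^\infty$ topology. This is the {\sl moduli space} of the equation. We write $\cM_\theta$ for the solutions of phase $\theta$, and $\cM_I$ for those with phase in an interval $I$. The map $\chi\mapsto[\chi]$ identifies $\cM$ with an open subset of $H^{1,1}(M,\R)$, see Lemma \ref{class}. This paper is about the global shape of that subset.

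\subsection{Previous results}
Whether one given class contains a supercritical solution is now well understood. Jacob-Yau \cite{JY} settled the case $n=2$. Collins-Jacob-Yau \cite{CJY} proved existence in the presence of a suitable subsolution and proposed a numerical criterion. Chen \cite{Chen} proved a uniform version of the criterion, and the uniformity was removed by Chu-Lee-Takahashi \cite{CLT}; see also Ballal \cite{Ballal}, Zhang \cite{Zhang} and Fu-Li-Zhang-Zhang \cite{FLZZ}. To state the result, set
\[
P_p(\chi)=\mathrm{Re}(\chi+\ii\omega)^p-\cot\theta\,\mathrm{Im}(\chi+\ii\omega)^p .
\]

\begin{theorem}[Chu-Lee-Takahashi {\cite[Corollaries 1.4, 1.5]{CLT}}]\label{CLTthm}
Let $\theta\in(0,\pi)$ and let $\chi$ be a closed real $(1,1)$ form with $\int_MP_n(\chi)=0$. Then $[\chi]$ contains a solution of phase $\theta$ if and only if there is a K\"ahler class $\beta$ such that
\[
\int_ZP_p(\chi)\wedge\beta^{\dim Z-p}\geq0
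\]
for every subvariety $Z$ and $1\leq p\leq\dim Z$, with strict inequality when $Z\neq M$. If $M$ is projective, this is also equivalent to $\int_ZP_{\dim Z}(\chi)>0$ for every subvariety $Z$ with $0<\dim Z<n$.
\end{theorem}

Fu-Yau-Zhang \cite{FYZ} obtained the supercritical solutions as limits of the flow $u_t=\cot\theta_\omega(\chi+\ddb u)-\cot\theta$. On surfaces they also found singular limits, which they interpreted as boundary points of the moduli space, and they proposed the study of this space on a general compact K\"ahler manifold.

The later work that we know of concerns the walls of the moduli space and the solutions on them. Khalid-Sj\"ostr\"om Dyrefelt \cite{KS1,KS2} proved wall-chamber decompositions on surfaces and, under positivity assumptions, in higher dimensions. Boundary solutions in all dimensions were studied by Murakami \cite{Mur} and Fu-Yau-Zhang-Zhang \cite{FYZZ}. These results do not decide whether the moduli space is connected when $n\geq3$.

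\subsection{Our results}
The balanced cone $\cB\subset H^{n-1,n-1}(M,\R)$ consists of the classes of closed, strictly positive $(n-1,n-1)$ forms. It is an open convex cone, and the set $\PP\cB$ of its rays is an open cell of dimension $h^{1,1}(M)-1$. If $\chi$ is a solution of phase $\theta\in(0,\pi)$, then
\[
\Omega_\chi:=P_{n-1}(\chi)
\]
is closed and strictly positive. We define the {\sl period map} by
\[
\Pi:\cM_{(0,\pi)}\longrightarrow(0,\pi)\times\PP\cB,\qquad
\Pi(\chi)=\bigl(\theta_\omega(\chi),\ \R_{>0}[\Omega_\chi]\bigr).
\]
We begin with a global Torelli theorem.

\begin{theorem}\label{torelli}
For every compact K\"ahler manifold $(M,\omega)$ of dimension $n\geq2$, the period map is a homeomorphism onto an open subset of $(0,\pi)\times\PP\cB$.
\end{theorem}

Our first main result says exactly when every period occurs on a threefold.

\begin{theorem}\label{onto}
For a compact K\"ahler threefold $M$ the following are equivalent.
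\begin{enumerate}
\item Every class in $\cB$ is the square of a K\"ahler class.
\item For every K\"ahler metric $\omega$, every $\theta\in(0,\pi)$ and every ray of $\cB$, there is exactly one solution $\chi$ of phase $\theta$ with $[\Omega_\chi]$ on this ray.
\end{enumerate}
Both are implied by the condition
\begin{enumerate}
\item[(3)] Every nef class $k$ with $k^3>0$ and $k^2\cdot S>0$ for all surfaces $S\subset M$ is a K\"ahler class.
\end{enumerate}
\end{theorem}

The map $k\mapsto k^{n-1}$ from the K\"ahler cone to $\cB$ is the balanced map of Fu-Xiao \cite{FX}, who proved its injectivity and studied the failure of surjectivity; see also Lehmann-Xiao \cite{LX}. The implication $(3)\Rightarrow(1)$ belongs to that theory. The equivalence with (2) is the new statement.

\begin{corollary}\label{cell}
Let $M$ be a Fano threefold, or a projective threefold with trivial canonical bundle and $h^{2,0}(M)=0$ which has no small birational contraction. Then for every $\omega$, the space $\cM_{(0,\pi)}$ and each $\cM_\theta$ with $\theta\in(0,\pi)$ are homeomorphic to Euclidean spaces.
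\end{corollary}

For $n\leq2$ the whole moduli space is contractible (Proposition \ref{surfaces}). One might hope that it is always so. The second main result shows that it can instead be as complicated as we wish. Following Vakil \cite{Vakil}, we call such a statement a Murphy's law.

\begin{theorem}\label{murphy}
Let $n\geq3$ and let $K$ be a nonempty finite simplicial complex.
\begin{enumerate}
\item There are a rational projective manifold $M$ of dimension $n$ and a Hodge metric $\omega$ such that a union of connected components of $\cM(M,\omega)$ is homotopy equivalent to $K$.
\item For every $\theta\in(0,(n-2)\pi)\cup(2\pi,n\pi)$, the same statement holds with $\cM_\theta(M,\omega)$ in place of $\cM(M,\omega)$.
\end{enumerate}
\end{theorem}

Thus, already on threefolds, the number of components is unbounded, and any finitely presented group is the fundamental group of a component. In particular there are supercritical solutions which cannot be joined to the trivial solutions $t\omega$ by a path of solutions, even if the class and the phase are allowed to vary freely.

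Part (2) covers every supercritical phase for $n\geq3$ and every phase for $n\geq5$. We leave open the phases $\theta\in[\pi,2\pi]$ for $n=3$ and $\theta=2\pi$ for $n=4$. We also do not know whether the moduli space of a Calabi-Yau threefold can be disconnected.

The construction applies to the J-equation as well.

\begin{corollary}\label{Jcor}
For every nonempty finite simplicial complex $K$ there is a rational projective threefold $(M,\omega)$ such that the set of K\"ahler classes containing a K\"ahler form $\chi$ with $\mathrm{tr}_\chi\omega$ constant has a union of connected components homotopy equivalent to $K$.
\end{corollary}

Let us explain the idea of Theorem \ref{murphy}. On a projective threefold, $\cM_\theta$ is described by the classes $k$ on a cubic hypersurface which satisfy $k\cdot\Gamma>0$ for all curves $\Gamma$ and $k^2\cdot S>\omega^2\cdot S$ for all surfaces $S$. When a point is blown up, the second inequality forces $k$ to have a larger multiplicity at that point than $\omega$. If we blow up very many points of $\Gamma$, each with a very small multiplicity for $\omega$, then the wall $k\cdot\Gamma=0$ is in effect moved to $k\cdot\Gamma=c$, while the cubic hardly changes. Here $c$ can be any number in $(0,\omega\cdot\Gamma)$. Near a suitable point of the cubic, these translated walls cut off small round caps in prescribed positions, and a chain of caps isolates a region of prescribed shape.

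Section 2 collects the basic facts about the moduli space. Theorems \ref{torelli} and \ref{onto} and Corollary \ref{cell} are proved in Section 3. Section 4 contains the construction of the threefolds, and Section 5 deduces Theorem \ref{murphy} and Corollary \ref{Jcor} from it.

\textbf{Notations:} We also write $\omega$ for its class, and we identify products of top degree with numbers. Curves and surfaces in $M$ are reduced and irreducible. Pull-backs of classes under projections and blow-ups are not indicated.

\section{Preliminary results}
\subsection{The class of a solution}
The following lemma is standard; compare \cite{JY,CJY,Zhang}. We include the proof because we need it for all phases.

\begin{lemma}\label{class}
The map $\chi\mapsto[\chi]$ is a homeomorphism from $\cM$ onto an open subset of $H^{1,1}(M,\R)$.
\end{lemma}

\begin{proof}
In a unitary frame, the derivative of $\theta_\omega$ at $\chi$ in the direction $\beta$ is $-\mathrm{tr}\bigl((I+\chi^2)^{-1}\beta\bigr)$. Hence
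\[
\theta_\omega(\chi)-\theta_\omega(\chi+\ddb u)=a^{i\bar j}u_{i\bar j}
\]
for a smooth positive definite matrix $(a^{i\bar j})$. If the left side is constant, it is zero by the maximum principle, and then $u$ is constant. So the map is injective.

Fix $\chi\in\cM$ and consider the equation $\theta_\omega(\chi+\beta+\ddb u)=c$, where $\beta$ is a small harmonic real $(1,1)$ form. Its linearization with respect to $(u,c)\in(C^{2,\alpha}/\R)\times\R$ is Fredholm of index zero. It is injective by the same argument, so it is invertible. The implicit function theorem and the Schauder estimates give a smooth solution in $[\chi+\beta]$ which depends continuously on $\beta$ in the $C^\infty$ topology.
\end{proof}

\subsection{A consequence of the concavity of $\cot\theta_\omega$}
Suppose $\theta_\omega(\chi)=\theta\in(0,\pi)$. Then each $\arccot\lambda_j$ is less than $\theta$ when $n\geq 2$, so
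\begin{equation}\label{lower}
\chi>\cot\theta\,\omega .
\end{equation}
In a frame diagonalizing $\chi$, the coefficients of $\Omega_\chi$ are positive multiples of
\[
\sin\Bigl(\theta-\sum_{i\neq j}\arccot\lambda_i\Bigr)=\sin(\arccot\lambda_j).
\]
Thus $\Omega_\chi$ is strictly positive, as observed in \cite[Lemma 8.2]{CJY}.

\begin{lemma}\label{support}
Let $n\geq2$, and let $\chi_0,\chi_1$ be real $(1,1)$ forms at a point with $\theta_\omega(\chi_0)=\theta_\omega(\chi_1)=\theta\in(0,\pi)$. Then
\[
\Omega_{\chi_0}\wedge(\chi_1-\chi_0)\geq0,
\]
with equality only if $\chi_0=\chi_1$.
\end{lemma}

\begin{proof}
The set $\{\theta_\omega<\pi\}$ is convex and $\cot\theta_\omega$ is concave on it; see Chen \cite{Chen}, or \cite[Section 2]{FYZ} and \cite[Section 2]{CLT}. Put $\chi_t=\chi_0+t(\chi_1-\chi_0)$. Then $g(t)=\cot\theta_\omega(\chi_t)$ is concave on $[0,1]$ and $g(0)=g(1)$, so $g'(0)\geq0$. Since $g(t)$ is the quotient of the real and imaginary parts of $(\chi_t+\ii\omega)^n$,
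\[
g'(0)\,\mathrm{Im}(\chi_0+\ii\omega)^n=n\,\Omega_{\chi_0}\wedge(\chi_1-\chi_0).
\]
The form $\mathrm{Im}(\chi_0+\ii\omega)^n$ is positive, and the inequality follows.

If equality holds, then $g$ is constant on $[0,1]$. The function $\theta_\omega(\chi_t)$ is real analytic on $\R$, so it equals $\theta$ for all real $t$. By \eqref{lower}, the whole line $\chi_t$ is bounded from below. This forces $\chi_1=\chi_0$.
\end{proof}

\subsection{The numerical conditions in dimension three}
Let $n=3$. For a solution $\chi$ of phase $\theta\in(0,\pi)$, put
\[
k(\chi)=\sin\theta\,[\chi]-\cos\theta\,[\omega].
\]
This is a K\"ahler class by \eqref{lower}. More generally, if $[\chi]=(k+\cos\theta\,\omega)/\sin\theta$, a direct expansion gives (compare \cite{Pingali,LSY})
\begin{equation}\label{Pp}
[P_1]=\frac{k}{\sin\theta},\qquad
[P_2]=\frac{k^2-\omega^2}{\sin^2\theta},\qquad
[P_3]=\frac{k^3-3k\omega^2-2\cos\theta\,\omega^3}{\sin^3\theta}.
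\end{equation}
We therefore define
\[
f(k)=\frac{k^3-3k\omega^2}{\omega^3},
\]
and we let $\cS\subset H^{1,1}(M,\R)$ be the set of classes $k$ such that
\begin{equation}\label{stable}
k\cdot\Gamma>0\quad\text{and}\quad(k^2-\omega^2)\cdot S>0
\end{equation}
for all curves $\Gamma$ and all surfaces $S$. Theorem \ref{CLTthm} and Lemma \ref{class} now read as follows.

\begin{lemma}\label{criterion}
Let $(M,\omega)$ be a compact K\"ahler threefold.
\begin{enumerate}
\item Let $k$ be a K\"ahler class with $k^2-\omega^2\in\cB$ and $f(k)=2\cos\theta$, where $\theta\in(0,\pi)$. Then $k=k(\chi)$ for some $\chi\in\cM_\theta$, and $[\Omega_\chi]$ is a positive multiple of $k^2-\omega^2$.
\item If $M$ is projective, then $\chi\mapsto k(\chi)$ is a homeomorphism from $\cM_{(0,\pi)}$ onto $\cS\cap\{-2<f<2\}$, and $f(k(\chi))=2\cos\theta_\omega(\chi)$.
\end{enumerate}
\end{lemma}

\subsection{Dimensions one and two}
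The next observation shows that the assumption $n\geq3$ in Theorem \ref{murphy} is necessary.

\begin{proposition}\label{surfaces}
If $n\leq2$, the image of $\cM$ in $H^{1,1}(M,\R)$ is star-shaped about $0$.
\end{proposition}

\begin{proof}
For $n=1$ every class contains a multiple of $\omega$. Let $n=2$. By Jacob-Yau \cite{JY}, a class $\alpha$ contains a supercritical solution if and only if $\alpha\cdot\omega>0$ and
\[
T(\alpha):=2(\alpha\cdot\omega)\,\alpha-(\alpha^2-\omega^2)\,\omega
\]
is a K\"ahler class. Since $T(t\alpha)=t^2T(\alpha)+(1-t^2)(\omega^2)\,\omega$, these conditions pass to $t\alpha$ for $0<t\leq1$. The symmetry $\chi\mapsto-\chi$ treats the phases in $(\pi,2\pi)$. The equation of phase $\pi$ is the linear equation $\chi\wedge\omega=0$.
\end{proof}

\section{The period map and proofs of Theorems \ref{torelli} and \ref{onto}}

\subsection{Proof of Theorem \ref{torelli}}
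Suppose $\Pi(\chi_0)=\Pi(\chi_1)$, so that the phases agree and $[\Omega_{\chi_1}]=s[\Omega_{\chi_0}]$ with $s>0$. Applying Lemma \ref{support} in both orders, we get
\[
0\leq s\int_M\Omega_{\chi_0}\wedge(\chi_1-\chi_0)=\int_M\Omega_{\chi_1}\wedge(\chi_1-\chi_0)\leq0 .
\]
Hence equality holds in Lemma \ref{support} at every point, and $\chi_0=\chi_1$. By Lemma \ref{class}, $\Pi$ is thus a continuous injection between manifolds of the same dimension $h^{1,1}(M)$. It is an open embedding by invariance of domain. \qed

\subsection{The balanced map}
Let $M$ be a threefold with K\"ahler cone $\mathcal K$, and define $\Phi:\mathcal K\to\cB$ by $\Phi(k)=k^2$. By the hard Lefschetz theorem $\Phi$ is a local diffeomorphism. It is injective for the same reason, since $k^2-k'^2=(k+k')(k-k')$. So $\Phi$ is a diffeomorphism onto an open subset of $\cB$.

\begin{lemma}\label{boundary}
If $\Phi$ is not surjective, there is a nef class $k$, not K\"ahler, with $k^2\in\cB$ and $k^3>0$.
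\end{lemma}

\begin{proof}
Since $\cB$ is connected, there are $k_\nu\in\mathcal K$ such that $k_\nu^2$ converges to some $\xi\in\cB\setminus\Phi(\mathcal K)$. Fix $\beta\in\mathcal K$. For some $c>0$ and all large $\nu$ we have $k_\nu^2-c\beta^2\in\cB$, and hence $k_\nu^3\geq c\,k_\nu\beta^2$. The Hodge index theorem gives
\[
c\,(k_\nu\beta^2)^2\leq (k_\nu^3)(k_\nu\beta^2)\leq(k_\nu^2\beta)^2 ,
\]
and the right side is bounded. So a subsequence of $k_\nu$ converges to a nef class $k$ with $k^2=\xi$. This class is nonzero and not K\"ahler, and $k^3\geq c\,k\beta^2>0$.
\end{proof}

\subsection{Proof of Theorem \ref{onto}}
The class in Lemma \ref{boundary} has $k^2\cdot S>0$ for every surface $S$. This proves $(3)\Rightarrow(1)$.

Assume (1), and fix $\omega$, $\theta\in(0,\pi)$ and $\gamma\in\cB$. For $s\geq0$ put
\[
k_s=\Phi^{-1}(\omega^2+s\gamma).
\]
Then $f(k_0)=f(\omega)=-2$. As $s\to\infty$, the class $k_s/\sqrt s$ tends to the K\"ahler class $\Phi^{-1}(\gamma)$, so $f(k_s)\to+\infty$. Hence $f(k_s)=2\cos\theta$ for some $s>0$. By Lemma \ref{criterion} (1) there is $\chi\in\cM_\theta$ with $[\Omega_\chi]\in\R_{>0}\gamma$. It is unique by Theorem \ref{torelli}, and (2) follows.

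Finally suppose that (2) holds and (1) fails. Take $k$ as in Lemma \ref{boundary} and fix $\theta\in(0,\pi)$. The polynomial $1-3t^2-2t^3\cos\theta$ has a simple root $t_0\in(0,1)$. So for every K\"ahler class $\alpha$ close to $k$ there is $t$ close to $t_0$ with
\[
k^3-3t^2k\alpha^2-2t^3\cos\theta\,\alpha^3=0 .
\]
Let $\omega$ be a K\"ahler metric in $t\alpha$. Then $f(k)=2\cos\theta$. If $\alpha$ is close enough to $k$, the class $\gamma=k^2-\omega^2$ lies in $\cB$, being close to $(1-t_0^2)k^2$. We fix such an $\omega$.

The derivative of $s\mapsto f(sk)$ at $s=1$ is $3k\gamma/\omega^3>0$. Rescaling a sequence of K\"ahler classes which tends to $k$, we therefore obtain K\"ahler classes $k_\nu\to k$ with $f(k_\nu)=2\cos\theta$. For large $\nu$, Lemma \ref{criterion} (1) gives $\chi_\nu\in\cM_\theta$ with $k(\chi_\nu)=k_\nu$, and $\Pi(\chi_\nu)\to(\theta,\R_{>0}\gamma)$. By (2) and Theorem \ref{torelli}, $\Pi$ is a homeomorphism onto $(0,\pi)\times\PP\cB$. So $\chi_\nu$ converges to some $\chi\in\cM_\theta$. Then $k=k(\chi)$ is K\"ahler, which is a contradiction. \qed

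\subsection{Proof of Corollary \ref{cell}}
By Theorems \ref{torelli} and \ref{onto} it is enough to verify condition (3). In both cases $H^{1,1}(M,\R)$ is spanned by divisors. Let $k$ be nef and not ample, with $k^3>0$.

If $M$ is Fano, then $k$ vanishes on an extremal ray of the cone of curves, and the contraction of this ray is not small by Mori \cite{Mori}. If the canonical bundle is trivial, write $k$ as the sum of an ample class and an effective $\R$-divisor $\Delta$. Then $\Delta$ is negative on the nonzero classes in the face of the closed cone of curves cut out by $k$. The cone and contraction theorems \cite{KM} for the klt pair $(M,t\Delta)$, with $t>0$ small, give a contractible extremal ray in this face. Its contraction is not small by assumption.

In either case the curves of the ray cannot cover $M$, since $k$ is big. So they cover a surface $S$. The nef class $k|_S$ vanishes on a covering family of curves, and hence $k^2\cdot S=0$. \qed

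\section{The construction of the threefolds}
The purpose of this section is to prove the following numerical statement.

\begin{proposition}\label{main}
Let $K$ be a nonempty finite simplicial complex, $\tau\in(-2,2]$ and $\sigma>0$. There are a rational projective threefold $M$, a rational K\"ahler class $\omega$ and subsets $U^0,U^+$ of $\cS$ with the following properties.
\begin{enumerate}
\item $U^0$ is open and closed in $\cS\cap\{f=\tau\}$;
\item $U^+$ is open and closed in $\cS\cap\{f<\tau\}$, and $f>\tau-\sigma$ on $U^+$;
\item $U^0$ and $U^+$ are homotopy equivalent to $K$.
\end{enumerate}
\end{proposition}

\subsection{A base point on $\PP^1\times F$}
Fix $d\geq\max\{2,2\dim K+1\}$ and let $F$ be the blow-up of $\PP^2$ at $d-1$ points. Then $V=H^{1,1}(F,\R)$ has dimension $d$. Fix an ample integral class $\eta\in V$. Put $Y=\PP^1\times F$, let $P$ be the class of a fibre of $Y\to\PP^1$, and set $\omega_Y=P+\eta$. Every class on $Y$ has the form $k_Y=aP+\kappa$ with $a\in\R$ and $\kappa\in V$. When $\kappa^2>\eta^2$ we have
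\begin{equation}\label{cubicY}
k_Y^3-3k_Y\omega_Y^2-\tau\omega_Y^3=3(\kappa^2-\eta^2)\bigl(a-A(\kappa)\bigr),
\end{equation}
where
\[
A(\kappa)=\frac{2\kappa\cdot\eta+\tau\eta^2}{\kappa^2-\eta^2}.
\]
The derivative of $A$ is $dA_\kappa(y)=-h(\kappa)\cdot y$, with
\begin{equation}\label{hdef}
h(\kappa)=\frac{2\bigl(A(\kappa)\kappa-\eta\bigr)}{\kappa^2-\eta^2}\in V.
\end{equation}

\begin{lemma}\label{base}
There is an ample class $\kappa_0\in V$ with $\kappa_0^2>\eta^2$ such that, for $a_0=A(\kappa_0)$ and $h=h(\kappa_0)$,
\begin{enumerate}
\item $a_0>0$, and $h$ is ample and rational;
\item the Hessian $A''$ of $A$ at $\kappa_0$ is positive definite;
\item $a_0+h\cdot\kappa_0<1+h\cdot\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an ample $\kappa_1\neq\eta$ with $\kappa_1^2=\eta^2$. By the Hodge index theorem $\kappa_1\cdot\eta>\eta^2$. Let $\kappa=t\kappa_1$ with $t\downarrow1$, and write $q=\kappa^2-\eta^2$ and $u=2\kappa\cdot\eta+\tau\eta^2$. Then $q\downarrow0$ and $u$ tends to a number $u_1>0$. So $A=u/q>0$, and $q^2h(\kappa)$ tends to the ample class $2u_1\kappa_1$. Moreover,
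\[
q^2\bigl(A(\kappa)-1+h(\kappa)\cdot(\kappa-\eta)\bigr)\longrightarrow2u_1(\eta^2-\kappa_1\cdot\eta)<0 .
\]
Differentiating $qA=u$ twice gives
\[
\frac{q}{2A}A''(y,y)=\frac{4(\kappa\cdot y)^2}{q}-\frac{4(\kappa\cdot y)(\eta\cdot y)}{u}-y^2 .
\]
The sum of the last two terms converges to a quadratic form which equals $-y^2$ on $\kappa_1^\perp$, and so is positive definite there. The first term is $(\kappa_1\cdot y)^2$ times a coefficient tending to $+\infty$. Hence $A''$ is positive definite for $t$ close to $1$.

We have obtained all the conditions except the rationality of $h$, and they are open. Since $A''$ is nondegenerate, $\kappa\mapsto h(\kappa)$ is a local diffeomorphism. So a small perturbation of $\kappa$ makes $h$ rational.
\end{proof}

The class $k_0=a_0P+\kappa_0$ is ample. Let $H$ be a very ample positive multiple of $\frac12(h^2)P+h$. Then there is a rational number $p_0>0$ with
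\begin{equation}\label{H2}
H^2\cdot(aP+\kappa)=p_0(a+h\cdot\kappa)
\end{equation}
for all $a$ and $\kappa$. By \eqref{hdef},
\[
(k_0^2-\omega_Y^2)\cdot(aP+\kappa)=(\kappa_0^2-\eta^2)(a+h\cdot\kappa).
\]
So $k_0^2-\omega_Y^2$ is a positive multiple of $H^2$. By the hard Lefschetz theorem, for $k_Y$ near $k_0$ we can write $k_Y^2-\omega_Y^2=H\cdot L$ with $L$ near a positive multiple of $H$. Let $\deg$ denote the degree with respect to $H$. It follows that there is $c_0>0$ such that, for all $k_Y$ in a neighborhood of $k_0$,
\begin{equation}\label{uniform}
k_Y\cdot\Gamma\geq c_0\deg\Gamma,\qquad(k_Y^2-\omega_Y^2)\cdot S\geq c_0\deg S
\end{equation}
for all curves $\Gamma$ and surfaces $S$ in $Y$.

\subsection{A chain of balls}
We give $V$ the Euclidean norm $|y|^2=\frac12A''_{\kappa_0}(y,y)$, with inner product $\langle\ ,\ \rangle$ and gradient $\nabla$. A dot still denotes the intersection form.

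The complex $K$ embeds in $V$. Let $\Sigma$ be a smooth regular neighborhood of it \cite{Hirsch}; this is a compact domain with smooth boundary which is homotopy equivalent to $K$. Choose a smooth function $\rho$ on $V$ which tends to $+\infty$ at infinity, is negative in the interior of $\Sigma$, is positive outside $\Sigma$, and equals the signed distance near $\partial\Sigma$.

\begin{lemma}\label{balls}
There are positive numbers $\delta,\Lambda,c_1$ and functions
\[
g_j(y)=|y|^2-w_j\cdot y+b_j,\qquad1\leq j\leq J,
\]
with $w_j\in V$ rational and $b_j\in\R$, such that $\nabla\rho\neq0$ on $\{|\rho|\leq\delta\}$ and
\begin{enumerate}
\item $g_j\geq2c_1$ on $\{\rho\leq-\delta\}$ for every $j$;
\item $\min_jg_j\leq-2c_1$ on $\{\rho=\delta\}$;
\item $\Lambda\max\{g_j,0\}-\langle\nabla g_j,\nabla\rho\rangle\geq2c_1$ on $\{\rho\leq\delta\}$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
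Choose $r>0$ so small that for every $v\in\partial\Sigma$ the closed ball $B_v$ of radius $r$ and center $v+r\nabla\rho(v)$ meets $\Sigma$ only at $v$. Put
\[
g_v(y)=|y-v-r\nabla\rho(v)|^2-r^2 .
\]
Then $\langle\nabla g_v,\nabla\rho\rangle=-2r$ at $v$. As $\delta\downarrow0$, the compact sets
\[
\{(v,y):v\in\partial\Sigma,\ y\in B_v,\ \rho(y)\leq\delta\}
\]
decrease to the diagonal of $\partial\Sigma$. So for small $\delta\in(0,r)$ we have
\begin{equation}\label{transverse}
\langle\nabla g_v,\nabla\rho\rangle<0\quad\text{on }\{g_v\leq0\}\cap\{\rho\leq\delta\}
\end{equation}
for all $v$. We may also assume that $\rho$ is the signed distance on $\{|\rho|\leq\delta\}$.

Every $g_v$ is positive on $\{\rho\leq-\delta\}$. The open balls $\{g_v<0\}$ cover $\{\rho=\delta\}$, and we choose a finite subcover. These two properties and \eqref{transverse} survive a small perturbation of the finitely many centers, so we can make the $w_j$ rational. By compactness, \eqref{transverse} shows that the left side of (3) is positive on $\{\rho\leq\delta\}$ for large $\Lambda$. It remains to take $c_1$ small.
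\end{proof}

\subsection{The curves and the blow-up}
By the hard Lefschetz theorem there are rational divisor classes $L_j$ on $Y$ with
\[
H\cdot L_j\cdot(aP+\kappa)=-p_0\,w_j\cdot\kappa .
\]
Fix a positive integer $l$ such that all $lL_j$ are integral, and put $p=lp_0$.

We will now choose a large integer $D$, and then a much larger integer $N$. We write $\e=1/D$. {\sl In the rest of this section, $C$ and the constants in $O(\cdot)$ depend only on the data chosen so far, and not on $D$ or $N$.}

For large $D$ the classes $l(DH+L_j)$ are very ample. By Bertini's theorem there are distinct smooth irreducible curves $\Gamma_j\subset Y$ of class $H\cdot l(DH+L_j)$. By \eqref{H2},
\begin{equation}\label{curves}
\Gamma_j\cdot(aP+\kappa)=p\bigl(D(a+h\cdot\kappa)-w_j\cdot\kappa\bigr).
\end{equation}
Choose rational numbers $s_j$ with
\begin{equation}\label{sj}
\bigl|s_j-p\bigl(D(a_0+h\cdot\kappa_0)-w_j\cdot\kappa_0-\e b_j\bigr)\bigr|\leq\e^2 .
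\end{equation}
By Lemma \ref{base} (1) and (3), for large $D$ we have
\begin{equation}\label{room}
0<s_j<\omega_Y\cdot\Gamma_j .
\end{equation}

Let $\nu\geq 1$ be an integer such that $\bigcup_j\Gamma_j$ is cut out as a set by divisors in $|\nu H|$. On each $\Gamma_j$ choose $N$ distinct points $o_i$, $i\in I_j$, lying on none of the other curves. The index sets $I_j$ are disjoint. Put $\mu_i=s_j/N$ for $i\in I_j$. Since $\nu$ and the $s_j$ do not depend on $N$, we can take $N$ so large that
\begin{equation}\label{small}
\nu\max_i\mu_i\leq\e,\qquad\sum_i\mu_i^2\leq\e^2 .
\end{equation}
Let $M$ be the blow-up of $Y$ at all the points $o_i$, with exceptional divisors $E_i$, and set
\[
\omega=\omega_Y-\sum_i\mu_iE_i .
\]

We write a tilde for strict transforms. For a class $k=k_Y-\sum m_iE_i$, a curve $\Gamma\subset Y$ and a surface $S\subset Y$,
\begin{equation}\label{transform}
\begin{aligned}
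k\cdot\tilde\Gamma&=k_Y\cdot\Gamma-\sum_im_i\mult_{o_i}\Gamma,\\
k^2\cdot\tilde S&=k_Y^2\cdot S-\sum_im_i^2\mult_{o_i}S .
\end{aligned}
\end{equation}
The restriction of $k$ to $E_i\cong\PP^2$ is $m_i$ times the class of a line. Since $H$ is very ample,
\begin{equation}\label{mult1}
\mult_{o_i}\Gamma\leq\deg\Gamma,\qquad\mult_{o_i}S\leq\deg S .
\end{equation}
If $\Gamma$ is none of the $\Gamma_j$, some divisor in $|\nu H|$ contains all the $o_i$ but not $\Gamma$. Hence
\begin{equation}\label{mult2}
\sum_i\mult_{o_i}\Gamma\leq\nu\deg\Gamma .
\end{equation}

\begin{lemma}
For large $D$, the rational class $\omega$ is K\"ahler.
\end{lemma}

\begin{proof}
The class $\omega$ is ample on each $E_i$, and $\omega\cdot\tilde\Gamma_j=\omega_Y\cdot\Gamma_j-s_j>0$ by \eqref{room}. For any other curve $\Gamma\subset Y$ and any surface $S\subset Y$, \eqref{small}--\eqref{mult2} give
\[
\omega\cdot\tilde\Gamma\geq\omega_Y\cdot\Gamma-\e\deg\Gamma,\qquad
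\omega^2\cdot\tilde S\geq\omega_Y^2\cdot S-\e^2\deg S .
\]
Also $\omega^3=\omega_Y^3-\sum\mu_i^3\geq\omega_Y^3-\e^3$. Since $\omega_Y$ is ample, all these numbers are positive when $\e$ is small. The Nakai-Moishezon criterion applies.
\end{proof}

\subsection{The numerical conditions near the base point}
We introduce coordinates $(y,x,z)$ for the classes $k=aP+\kappa-\sum m_iE_i$ with $\kappa^2>\eta^2$ by
\begin{equation}\label{coordinates}
\begin{gathered}
\kappa=\kappa_0+\e y,\qquad m_i=\mu_i+p\e x_i,\\
\bigl(\tau-f(k)\bigr)\omega^3=3\e^2(\kappa^2-\eta^2)\,z .
\end{gathered}
\end{equation}
By \eqref{cubicY} and $E_i^3=1$, the last equation is equivalent to
\begin{equation}\label{aformula}
a=A(\kappa)+\frac{R(x)}{3(\kappa^2-\eta^2)}-\e^2z,
\end{equation}
where
\begin{align*}
R(x)&=\sum_i\bigl(m_i^3-3m_i\mu_i^2-\tau\mu_i^3\bigr)\\
&=\sum_i\bigl(p^3\e^3x_i^3+3p^2\e^2\mu_ix_i^2-(2+\tau)\mu_i^3\bigr).
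\end{align*}
So $(y,x,z)$ are indeed smooth coordinates. Put
\[
X_j=z+\sum_{i\in I_j}x_i,\qquad B=2c_1+\max_j\max_{\{\rho\leq\delta\}}|g_j|,
\]
and consider the compact set of classes
\[
\cR=\{\rho(y)\leq\delta,\ z\geq0,\ x_i\geq0\text{ for all }i,\ X_j\leq B\text{ for all }j\}.
\]
On $\cR$ we have $\sum_ix_i\leq JB$, however large $N$ is. Together with \eqref{small} this gives
\begin{equation}\label{Rbound}
|R|+\Bigl|\sum_ix_i\frac{\partial R}{\partial x_i}\Bigr|\leq C\e^3,\qquad\sum_im_i^2\leq C\e^2 .
\end{equation}
In particular, by \eqref{coordinates} and \eqref{aformula},
\begin{equation}\label{near}
k_Y:=aP+\kappa=k_0+O(\e),\qquad\tau-C\e^2\leq f(k)\leq\tau\qquad\text{on }\cR .
\end{equation}
Finally define
\[
G_j(k)=(p\e)^{-1}\,k\cdot\tilde\Gamma_j .
\]

\begin{lemma}\label{finite}
For large $D$, a class $k\in\cR$ belongs to $\cS$ if and only if $x_i>0$ for all $i$ and $G_j(k)>0$ for all $j$.
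\end{lemma}

\begin{proof}
On $\cR$ we have $m_i\geq\mu_i>0$. So $k$ is positive on the curves in $E_i$, and $(k^2-\omega^2)\cdot E_i=m_i^2-\mu_i^2$ is positive exactly when $x_i>0$. The inequality for $\tilde\Gamma_j$ is $G_j>0$.

We claim that the other inequalities in \eqref{stable} hold throughout $\cR$. By \eqref{near} we may use \eqref{uniform}. If $\Gamma\subset Y$ is none of the $\Gamma_j$, then \eqref{small}--\eqref{mult2} give
\[
k\cdot\tilde\Gamma\geq\Bigl(c_0-\nu\max_i\mu_i-p\e\sum_ix_i\Bigr)\deg\Gamma\geq(c_0-C\e)\deg\Gamma>0 .
\]
For any surface $S\subset Y$, by \eqref{Rbound},
\[
(k^2-\omega^2)\cdot\tilde S\geq\Bigl(c_0-\sum_im_i^2\Bigr)\deg S\geq(c_0-C\e^2)\deg S>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{model}
On $\cR$ we have
\[
G_j=g_j(y)-X_j+r_j(y,x),
\]
where the smooth functions $r_j$ satisfy
\[
|r_j|+|\nabla_yr_j|+\Bigl|\sum_ix_i\frac{\partial r_j}{\partial x_i}\Bigr|\leq C\e .
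\]
\end{lemma}

\begin{proof}
The curve $\Gamma_j$ is smooth and contains $o_i$ exactly for $i\in I_j$. Hence
\[
k\cdot\tilde\Gamma_j=k_Y\cdot\Gamma_j-s_j-p\e\sum_{i\in I_j}x_i .
\]
By \eqref{curves} and \eqref{sj}, up to an additive constant of size $O(\e)$,
\[
G_j=\e^{-2}(a-a_0+\e\,h\cdot y)-w_j\cdot y+b_j-\sum_{i\in I_j}x_i .
\]
By \eqref{aformula}, the first term on the right equals
\[
\frac{A(\kappa_0+\e y)-A(\kappa_0)-\e\,dA_{\kappa_0}(y)}{\e^2}+\frac{R(x)}{3\e^2(\kappa^2-\eta^2)}-z .
\]
By Taylor's formula, the first fraction differs from $|y|^2$ by $O(\e)$ in the $C^1$ norm on $\{\rho\leq\delta\}$. The second fraction satisfies the required estimate by \eqref{Rbound}.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
We take $D$ so large that the preceding lemmas hold, that $|r_j|<c_1$ on $\cR$, and that $f>\tau-\sigma$ on $\cR$. Define
\[
U^0=\cS\cap\cR\cap\{z=0\},\qquad U^+=\cS\cap\cR\cap\{z>0\}.
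\]
Since $\cR$ is compact and $z$ has the sign of $\tau-f$, these sets are closed in $\cS\cap\{f=\tau\}$ and $\cS\cap\{f<\tau\}$ respectively.

Let $k\in\cS\cap\cR$. By Lemmas \ref{finite} and \ref{model}, all $x_i$ are positive and
\[
0\leq X_j<g_j(y)+c_1\quad\text{for every }j .
\]
Thus $X_j<B$, and $\rho(y)<\delta$ by Lemma \ref{balls} (2). So all the inequalities defining $\cR$, except possibly $z\geq0$, are strict at $k$. It follows that $U^0$ and $U^+$ are also open in the respective sets. This proves (1) and (2).

To prove (3), let $\psi_t$, $t\geq0$, be the flow of $-\nabla\rho$ on $V$, and put
\[
\Psi_t(y,x,z)=\bigl(\psi_t(y),\,e^{-\Lambda t}x,\,e^{-\Lambda t}z\bigr).
\]
This flow preserves $\cR$ and each of the conditions $x_i>0$, $z=0$ and $z>0$. At a point of $\cR$ where $G_j=0$, we have both $X_j\geq0$ and $X_j=g_j+r_j$, so $X_j\geq\max\{g_j,0\}-C\e$. At such a point Lemma \ref{model} and Lemma \ref{balls} (3) give
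\begin{align*}
\frac{d}{dt}G_j&=-\langle\nabla g_j,\nabla\rho\rangle+\Lambda X_j-\langle\nabla_yr_j,\nabla\rho\rangle-\Lambda\sum_ix_i\frac{\partial r_j}{\partial x_i}\\
&\geq2c_1-C\e>0,
\end{align*}
after enlarging $D$ once more. Therefore $G_j$ cannot reach zero along a trajectory on which it is initially positive. By Lemma \ref{finite}, $\Psi_t$ maps each of $U^0$ and $U^+$ into itself.

Let $U$ be one of these two sets. Let $W\subset\cR$ be defined by the same condition on $z$ as $U$, together with
\[
\rho(y)<-\delta,\qquad x_i>0\text{ for all }i,\qquad X_j<c_1\text{ for all }j .
\]
On $W$ we have $G_j>2c_1-c_1-c_1=0$ by Lemma \ref{balls} (1), so $W\subset U$. Clearly $\Psi_t(W)\subset W$. Since $\rho$ has no critical point in $\{|\rho|\leq\delta\}$ and $X_j\leq B$ on $U$, there is $T$ with $\Psi_T(U)\subset W$. Hence $\Psi_T$ is a homotopy inverse of the inclusion $W\subset U$.

Finally, $W$ is the product of $\{\rho<-\delta\}$ with a nonempty convex set, and $\{\rho<-\delta\}$ is obtained from $\Sigma$ by removing a collar. So $W$ is homotopy equivalent to $K$. \qed

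\section{Murphy's law and proof of Theorem \ref{murphy}}
Equation \eqref{LYZ} is unchanged when $\chi$ and $\omega$ are multiplied by the same positive number. It is therefore enough to find examples in which the class of $\omega$ is rational.

\subsection{Threefolds}
\begin{proposition}\label{window}
Let $K$ be a nonempty finite simplicial complex and $0\leq\theta_1<\theta_2<\pi$. There are a rational projective threefold $M$, a K\"ahler metric $\omega$ in a rational class, and an open and closed subset $\mathcal U$ of $\cM_{(\theta_1,3\pi)}$ which is homotopy equivalent to $K$ and contained in $\cM_{(\theta_1,\theta_2)}$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{main} with $\tau=2\cos\theta_1$ and $\sigma=\tau-2\cos\theta_2$, and take any K\"ahler metric in the resulting class. By Lemma \ref{criterion} (2), $U^+$ corresponds to an open and closed subset $\mathcal U$ of $\cM_{(\theta_1,\pi)}$ contained in $\cM_{(\theta_1,\theta_2)}$. The phase is continuous on $\cM$. So $\mathcal U$ is open in $\cM$, and each of its limit points in $\cM_{(\theta_1,3\pi)}$ has phase at most $\theta_2<\pi$. Such a limit point lies in $\cM_{(\theta_1,\pi)}$, and hence in $\mathcal U$.
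\end{proof}

Since $\cM_{(0,3\pi)}=\cM$, the case $\theta_1=0$ proves Theorem \ref{murphy} (1) for $n=3$. In this case $\mathcal U$ contains no solution $t\omega$, because these form a connected set on which the phase takes every value in $(0,3\pi)$.

For $n=3$ and $\theta\in(0,\pi)$, part (2) follows from Lemma \ref{criterion} (2) and the set $U^0$ of Proposition \ref{main}, with $\tau=2\cos\theta$.

\subsection{Higher dimensions and other phases}
Let $n=3+m$ with $m\geq1$. For a K\"ahler threefold $(M,\omega)$, put $M'=M\times\PP^m$ and $\omega'=\omega+\omega_{FS}$, where $\omega_{FS}$ is the Fubini-Study metric in the hyperplane class.

\begin{lemma}\label{product}
The map $(\chi,\lambda)\mapsto\chi+\lambda\omega_{FS}$ is a homeomorphism from $\cM(M,\omega)\times\R$ onto $\cM(M',\omega')$. For every $\theta$ it induces a homeomorphism
\[
\cM_{(\theta-m\pi,\theta)}(M,\omega)\cong\cM_\theta(M',\omega').
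\]
\end{lemma}

\begin{proof}
A solution on $M'$ can be written as $\chi_0+\lambda\omega_{FS}+\ddb u$ with $\chi_0$ a closed form on $M$. The group $SU(m+1)$ preserves $\omega'$ and the class of the solution, so it preserves the solution by Lemma \ref{class}. After averaging we may assume that $u$ is invariant, that is, a function on $M$. Thus every solution has the form $\chi+\lambda\omega_{FS}$. Both assertions now follow from
\[
\theta_{\omega'}(\chi+\lambda\omega_{FS})=\theta_\omega(\chi)+m\arccot\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{murphy}]
Part (1) for $n\geq4$ follows from the case $n=3$ and Lemma \ref{product}.

For part (2), let $n\geq4$ and $0<\theta<(n-2)\pi=(m+1)\pi$. Put $\theta_1=\max\{0,\theta-m\pi\}$ and choose $\theta_2$ with $\theta_1<\theta_2<\min\{\theta,\pi\}$. The set $\mathcal U$ of Proposition \ref{window} is then open and closed in
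\[
\cM_{(\theta_1,\theta)}(M,\omega)=\cM_{(\theta-m\pi,\theta)}(M,\omega)\cong\cM_\theta(M',\omega').
\]
This proves (2) for all $n\geq3$ and $\theta\in(0,(n-2)\pi)$. The map $\chi\mapsto-\chi$ is a homeomorphism from $\cM_\theta$ onto $\cM_{n\pi-\theta}$, which gives the phases in $(2\pi,n\pi)$.
\end{proof}

\subsection{The J-equation}
\begin{proof}[Proof of Corollary \ref{Jcor}]
Take $(M,\omega)$ from Proposition \ref{main} with $\tau=2$. By scaling, the set in the corollary is homeomorphic to $\R_{>0}\times\mathcal J$, where $\mathcal J$ is the set of K\"ahler classes containing a solution of $\mathrm{tr}_\chi\omega=1$. By Datar-Pingali \cite{DP} and Song \cite{Song}, who built on Chen \cite{Chen}, a K\"ahler class $\alpha$ lies in $\mathcal J$ if and only if
\[
\alpha^3=3\alpha^2\omega,\qquad(\alpha^2-2\alpha\omega)\cdot S>0,\qquad(\alpha-\omega)\cdot\Gamma>0
\]
for all surfaces $S$ and curves $\Gamma$. In terms of $k=\alpha-\omega$, these conditions say that $k\in\cS$ and $f(k)=2$. Conversely, if $k\in\cS$, then $k$ is a nef real divisor class, so $k+\omega$ is K\"ahler. Therefore $\mathcal J$ is the translate of $\cS\cap\{f=2\}$ by $\omega$, and $U^0$ gives the required union of components.
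\end{proof}

\end{document}
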